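\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sph{\mathbb S}
\def\T{\mathbb T}
\def\eps{\varepsilon}
\def\E{\mathcal E}
\def\Q{\mathcal Q}
\def\D{\mathcal D}
\def\Mod{\mathcal M}
\def\Cl{\mathcal S}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\title{The Yamabe problem for Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
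We give a negative answer to the Yamabe problem for Finsler metrics, in the variational form introduced by Chen and Zhao. Every closed manifold of dimension at least three carries a non-empty open set of Finsler metrics that are not conformal to any metric of constant scalar curvature. Such metrics accumulate on every Riemannian metric in the $C^2$-topology. They accumulate on a Riemannian metric in the $C^\infty$-topology if and only if it is conformally a round sphere.
\end{abstract}

\maketitle

\section{Introduction}

Every closed Riemannian manifold of dimension $n\geq 3$ is conformal to one of constant scalar curvature. Equivalently, the total scalar curvature has a critical point among the metrics of unit volume in any conformal class. This is the solution of the Yamabe problem, due to Yamabe, Trudinger, Aubin \cite{Aub} and Schoen \cite{Sch} (see \cite{LP} for a survey).

The variational statement makes sense for a Finsler metric, since the Ricci curvature can be integrated over the unit tangent bundle. Chen and Zhao \cite{CZ} introduced the scalar curvature attached to this functional and studied the corresponding Yamabe problem. They solved it under two assumptions: the Cartan torsion is small, and a strict inequality $Y(M,F)\,C(M,F)<Y(\Sph^n)$ holds between two conformal invariants of the metric and the Yamabe constant of the round sphere. A complex analogue is studied in \cite{CSZ}. As far as we know, it has remained open whether a solution always exists, even for small Cartan torsion. We show that it does not, and we find all the Riemannian metrics near which existence fails.

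\subsection{The Finsler--Yamabe problem}

Let $F$ be a Finsler metric on a closed manifold $M$. We write $\Omega^F$ for its Holmes--Thompson volume and $\E(F)$ for the integral of its Ricci curvature with respect to the Liouville measure. The normalization is such that $\E$ is the total scalar curvature when $F$ is Riemannian. The \emph{scalar curvature} of $F$ is the function $\Scal^F$ on $M$ such that, for all $u\in C^\infty(M)$,
\begin{equation}\label{eq:def_scal}
 \frac{d}{ds}\Big|_{s=0}\E\left(e^{su}F\right)=(n-2)\int_M u\,\Scal^F\,\Omega^F .
\end{equation}
It is the usual scalar curvature in the Riemannian case. It is constant if and only if $F$ is a critical point of $\E$ among the conformal metrics of the same volume. We say that the Yamabe problem is \emph{solvable} for $F$ if $e^uF$ has constant scalar curvature for some $u\in C^\infty(M)$.

Our first result is that counterexamples exist on all manifolds.

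\begin{thmintro}\label{thm:A}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq3$. Every $C^2$-neighborhood of $g$ contains a reversible Finsler metric $F$ such that the Yamabe problem is solvable neither for $F$ nor for any Finsler metric sufficiently $C^\infty$-close to $F$.
\end{thmintro}

\subsection{Metrics close to a Riemannian one}

In the examples of Theorem \ref{thm:A}, the Cartan torsion is large enough to destroy the ellipticity of the Yamabe equation. One could hope that this is the only difficulty. Our main result shows that it is not.

\begin{thmintro}\label{thm:B}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 3$.
\begin{enumerate}
\item[(i)] If $(M,g)$ is conformally diffeomorphic to the round sphere, then every $C^\infty$-neighborhood of $g$ contains a reversible Finsler metric $F$ such that the Yamabe problem is solvable neither for $F$ nor for any Finsler metric sufficiently $C^\infty$-close to $F$.
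\item[(ii)] Otherwise, the Yamabe problem is solvable for all Finsler metrics in some $C^\infty$-neighborhood of $g$.
\end{enumerate}
\end{thmintro}

The new statement is (i). Its examples have arbitrarily small Cartan torsion and flag curvature arbitrarily close to that of $g$, so the strict inequality cannot be removed from the theorem of Chen and Zhao. Note that we exclude all critical points, and not only minimizers. Statement (ii) is essentially contained in \cite{CZ}. We include its short proof to complete the picture.

\begin{remark*}
The name scalar curvature is also used for the trace of Akbar-Zadeh's Ricci tensor. That function depends on the direction, so making it constant by a conformal change is an overdetermined problem. We do not consider it here; see \cite{CY} for a negative result on Randers metrics.
\end{remark*}

\subsection{Oscillations and obstructions}

Once averaged over the directions, the Yamabe problem becomes a semilinear equation on $M$. We prescribe its coefficients, up to a small error, by adding to a Riemannian metric a term that oscillates rapidly along each unit sphere. The average removes the oscillation and leaves the negative of a square, and any positive quadratic form is a sum of such squares. This use of oscillations and of sums of squares goes back to Nash \cite{Nash}; see also Lohkamp \cite{Loh} for the flexibility of decreasing scalar curvature. In our case the averaged quantities converge together with their derivatives, which allows us to reach the $C^\infty$-topology.

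Because of the error, we need obstructions that are stable under perturbation. On the sphere we obtain one by adding a lower order term to the multiplier in the Kazdan--Warner identity \cite{KW}. Modified multipliers of this kind were used on the ball by Brezis and Nirenberg \cite{BN}, and the stability of the Poho\v{z}aev obstruction on Euclidean domains was studied by Druet and Laurain \cite{DL}.

\subsection{Structure of this paper}

In section \ref{sec:equation} we derive the Yamabe equation of a Finsler metric.\\
Section \ref{sec:oscillations} contains the construction of the oscillating metrics.\\
In section \ref{sec:all} we prove Theorem \ref{thm:A}.\\
The last section gives the stable obstruction on the sphere and the proof of Theorem \ref{thm:B}.

\subsection{Notations}

In all that follows, $M$ is a closed manifold of dimension $n\geq3$, and
\[
 p=\frac{n+2}{n-2},\qquad a_n=\frac{4(n-1)}{n-2}.
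\]

\begin{defin}
A Finsler metric is a function $F\colon TM\to\R^+$, smooth and positive off the zero section and positively homogeneous of degree one, such that the fiberwise Hessian $g^F$ of $L=F^2/2$ is positive-definite. It is \emph{reversible} if $F(x,-y)=F(x,y)$.
\end{defin}

We fix a Riemannian metric $g$, which we identify with its norm $|y|$. We write $S_xM$ for its unit spheres and $\langle f\rangle(x)$ for the mean of a function $f$ over $S_xM$. The $C^k$-topology on homogeneous functions is that of their restrictions to $SM$. A semicolon denotes the horizontal covariant derivative of $g$, and a dot in an index denotes the derivative in $y$.

The spray coefficients of $F$ are those of $g$ plus
\begin{equation}\label{eq:spray}
 Q^i=\tfrac12\,(g^F)^{il}\left(y^kL_{;k\cdot l}-L_{;l}\right).
\end{equation}
The Ricci curvature of $F$, seen as a homogeneous function of degree two, is
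\begin{equation}\label{eq:ricci}
 \Ric^F=\Ric^g+2Q^i_{\,;i}-y^jQ^i_{\,;j\cdot i}+2Q^jQ^i_{\,\cdot j\cdot i}-Q^i_{\,\cdot j}Q^j_{\,\cdot i}.
\end{equation}
These are the standard formulas for the spray and its curvature (see \cite{Shen}), written relative to the Levi-Civita connection of $g$.

\section{The Yamabe equation}\label{sec:equation}

In this section we reduce the problem to an equation on $M$, whose coefficients are averages over the fibers.

We split the Liouville measure into an angle measure on the fibers and a volume on the base, as in \cite[Proposition 2.1]{Bar}. In terms of $g$, the Liouville measure has density
\[
 \rho^F=F^{-n}\det g^F
\]
on $SM$, up to a constant factor, the determinant being taken in a $g$-orthonormal basis. So we set
\[
 \Omega^F=\langle\rho^F\rangle\,dv_g,\qquad
 \mathcal R^F=n\left\langle F^{-2}\rho^F\Ric^F\right\rangle dv_g,\qquad
 \E(F)=\int_M\mathcal R^F .
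\]
The measures $\Omega^F$ and $\mathcal R^F$ do not depend on $g$. When $F=g$ they are $dv_g$ and $\Scal^g dv_g$.

\begin{prop}\label{prop:equation}
Write $\Omega^F=w\,dv_g$. There exist a unique smooth symmetric bilinear form $A$ on $T^*M$ and a unique smooth function $h$ such that, for all smooth $\varphi>0$,
\[
 \E\left(\varphi^{\frac2{n-2}}F\right)=\Q(\varphi):=\int_M\left(A(d\varphi,d\varphi)+h\varphi^2\right)dv_g .
\]
They depend continuously on $F$ in the $C^\infty$-topology. The metric $\varphi^{\frac{2}{n-2}}F$ has constant scalar curvature $\lambda$ if and only if
\begin{equation}\label{eq:yamabe}
 -\diver(A\,d\varphi)+h\varphi=\lambda\,w\,\varphi^p .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:spray}, replacing $F$ by $e^uF$ adds
\begin{equation}\label{eq:conformal_spray}
 du(y)\,y^i-L\,(g^F)^{il}u_{;l}
\end{equation}
to $Q^i$. It also multiplies $F^{-2}\rho^F$ by $e^{(n-2)u}$. So \eqref{eq:ricci} gives
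\begin{equation}\label{eq:RTUV}
 \mathcal R^{e^uF}=e^{(n-2)u}\left(R+T^iu_{;i}+U^{ij}u_{;ij}+V^{ij}u_{;i}u_{;j}\right)dv_g,
\end{equation}
where $R$, $T$ and the symmetric tensors $U$, $V$ are fiber averages of smooth expressions in the $4$-jet of $F$. Set $\varphi^2=e^{(n-2)u}$. An integration by parts yields the formula for $\E$, with
\begin{equation}\label{eq:A_and_h}
 A=\frac{4}{(n-2)^2}\bigl(V-(n-2)U\bigr),\qquad h=R-\frac{1}{n-2}\diver\left(T-\diver U\right).
\end{equation}
Positive functions form an open subset of $C^\infty(M)$, so the quadratic form $\Q$ is determined by $F$, and it determines $A$ and $h$.

Finally, let $\tilde F=\varphi^{\frac2{n-2}}F$. Then $\Omega^{\tilde F}=\varphi^{p+1}w\,dv_g$ and $\E(e^{su}\tilde F)=\Q(e^{(n-2)su/2}\varphi)$. Differentiating in $s$ and using \eqref{eq:def_scal}, we get
\[
 \Scal^{\tilde F}w\,\varphi^p=-\diver(A\,d\varphi)+h\varphi. \qedhere
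\]
\end{proof}

\begin{defin}
The \emph{data} of $F$ is the triple $\D(F)=(A,h,w)$. An arbitrary triple $(A,h,w)$, with $w>0$, is \emph{obstructed} if \eqref{eq:yamabe} has no smooth positive solution for any $\lambda\in\R$.
\end{defin}

Thus the Yamabe problem is unsolvable for $F$ exactly when $\D(F)$ is obstructed. For the Riemannian metric itself, $\D(g)=(a_ng^{-1},\Scal^g,1)$.

\section{Oscillating metrics}\label{sec:oscillations}

The goal of this section is to subtract a prescribed positive form from $\Q$ without changing the volume.

Let $P$ be a smooth field of quadratic forms on $\R\oplus T^*M$. Integrating the mixed term by parts, we write
\[
 \int_MP(\varphi,d\varphi)\,dv_g=\int_M\left(A_P(d\varphi,d\varphi)+h_P\varphi^2\right)dv_g,
\]
and we set $\D_P=(A_P,h_P,0)$.

\begin{prop}\label{prop:oscillation}
Suppose that $P$ is positive-definite. There exist smooth functions $\Theta_\eps$ on $TM\smallsetminus\{0\}$, even and homogeneous of degree two, with the following properties as $\eps\to0$.
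\begin{enumerate}
\item[(i)] For all $k\geq 0$, $\|\Theta_\eps\|_{C^k}=O(\eps^{3-k})$. In particular, for $\eps$ small and $|t|\leq1$,
\[
 F_{\eps,t}=\sqrt{|y|^2+2t\,\Theta_\eps}
\]
is a reversible Finsler metric.
\item[(ii)] $\D(F_{\eps,t})$ converges to $\D(g)-t^2\D_P$ in $C^4\left(M\times[-1,1]\right)$.
\item[(iii)] For all $N$, $\partial_t\D(F_{\eps,t})|_{t=0}=O(\eps^N)$ in $C^2(M)$.
\end{enumerate}
\end{prop}

\subsection{Construction}

We call \emph{wave} a pair $(a,\psi)$ of smooth even functions on $TM\smallsetminus\{0\}$, homogeneous of degrees two and zero respectively, such that the fiberwise gradient $\zeta$ of $\psi$ does not vanish on $\supp a$. Note that $\zeta(x,y)$ is orthogonal to $y$. Let $\dot\psi=y^k\psi_{;k}$ be the derivative of $\psi$ along the geodesic flow of $g$. With a wave we associate the quadratic form
\begin{equation}\label{eq:wave_form}
 P_{a,\psi}(s,\xi)=\frac n8\left\langle a^2|\zeta|^4\left(\dot\psi\,s+\frac{2}{n-2}\,\xi(\zeta)\right)^2\right\rangle,\qquad (s,\xi)\in\R\oplus T_x^*M .
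\end{equation}

\begin{lem}\label{lem:decomposition}
There are waves $(a_j,\psi_j)$, $1\leq j\leq m$, such that $P=\sum_jP_{a_j,\psi_j}$. They can be chosen so that, for all $\nu\in\Z^m$ with $0<\sum_j|\nu_j|\leq 8$,
\begin{equation}\label{eq:nonresonance}
 \sum_j\nu_j\zeta_j\neq0\quad\text{on}\quad\bigcap_{\nu_j\neq0}\supp a_j .
\end{equation}
\end{lem}

\begin{proof}
Fix $x_0\in M$ and let $\mathcal C$ be the convex cone generated by the forms $P_{a,\psi}$ at $x_0$. Given $b\in\R$ and a non-zero $Z\in T_{x_0}M$, choose a unit vector $y_0$ orthogonal to $Z$. There is a smooth function $\psi$ on the projectivized tangent bundle with $\dot\psi=b$ and $\zeta=\frac{n-2}{2}Z$ at $(x_0,y_0)$. Letting $a^2$ concentrate at $\pm y_0$, we see that $(bs+\xi(Z))^2$ is in the closure of $\mathcal C$. Hence this closure contains all the non-negative forms. A convex set has the same interior as its closure, so $P(x_0)$ is interior to $\mathcal C$.

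It follows that $P(x_0)$ is a combination, with strictly positive coefficients, of finitely many forms $P_{a_j,\psi_j}(x_0)$ that span the space of quadratic forms. They still span at nearby points. So $P=\sum c_jP_{a_j,\psi_j}$ near $x_0$, with smooth positive functions $c_j$. Now $P_{\chi a,\psi}=\chi^2P_{a,\psi}$ for any function $\chi$ on $M$. Multiplying the amplitudes by $\sqrt{c_j}$ and by the functions $\chi_l$ of a partition $\sum\chi_l^2=1$, we get the first statement.

The form \eqref{eq:wave_form} is unchanged when $(a,\psi)$ is replaced by $(\Lambda^{-3}a,\Lambda\psi)$, with $\Lambda>0$ constant. Rescaling the waves one after the other, we arrange that on $SM$
\[
 \min_{\supp a_j}|\zeta_j|>8\max_{i<j}\,\max|\zeta_i| .
\]
Considering the largest $j$ with $\nu_j\neq0$ then gives \eqref{eq:nonresonance}.
\end{proof}

We fix such waves and define
\[
 \Theta_\eps=\eps^3\sum_{j=1}^m a_j\cos\left(\psi_j/\eps\right).
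\]
Statement (i) of Proposition \ref{prop:oscillation} is clear.

\subsection{Averaging the Ricci curvature}

\begin{lem}\label{lem:average}
As $\eps\to0$, we have in $C^6\left(M\times[-1,1]\right)$
\[
 \Omega^{F_{\eps,t}}\longrightarrow dv_g,\qquad
 \mathcal R^{F_{\eps,t}}\longrightarrow\Bigl(\Scal^g-\frac{nt^2}{8}\sum_j\left\langle a_j^2|\zeta_j|^4\dot\psi_j^2\right\rangle\Bigr)dv_g .
\]
\end{lem}

We work over a chart of $M$ and treat the phases $\tau_j=\psi_j/\eps$ as independent variables in $\T^m=(\R/2\pi\Z)^m$. Let $\Cl$ be the set of smooth functions $f(x,y,t,\tau,\eps)$, defined for $\eps$ near $0$, such that:
\begin{itemize}
\item the coefficient $f_k$ of $\eps^k$ in the Taylor expansion of $f$ is a combination of the $e^{i\nu\cdot\tau}$ with $\sum|\nu_j|\leq k$,
\item $f$ does not depend on $\tau_j$ outside $\supp a_j$.
\end{itemize}
We write $f^\eps$ for the function obtained by substituting $\tau_j=\psi_j/\eps$, and $\overline f$ for the mean of $f$ over $\T^m$.

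The set $\Cl$ is stable under sums and products. As $f_0$ does not depend on $\tau$, it is also stable under composition with smooth functions. If $\partial$ is a derivative in $x$ or in $y$, then $\eps\,\partial(f^\eps)$ comes from
\[
 \eps\,\partial f+\sum_j(\partial\psi_j)\,\partial_{\tau_j}f ,
\]
which is again in $\Cl$ and has mean $\eps\,\partial\overline f$.

\begin{claim}\label{claim:phase}
For $f\in\Cl$, we have $\langle f^\eps\rangle=\langle\overline{f_0}\rangle+\eps\langle\overline{f_1}\rangle+\eps^2\langle\overline{f_2}\rangle+O(\eps^3)$ in $C^6$ with respect to $(x,t)$.
\end{claim}

\begin{proof}
Write $f=\sum_{k\leq8}\eps^kf_k+\eps^9r$ with $r$ smooth. Each derivative of $r^\eps$ costs at most a factor $\eps^{-1}$, so the remainder is $O(\eps^3)$ in $C^6$. For $k\leq 8$, a non-constant Fourier mode of $f_k$ contributes $\langle b\,e^{i\nu\cdot\psi/\eps}\rangle$, where $b$ is supported in $\bigcap_{\nu_j\neq0}\supp a_j$. By \eqref{eq:nonresonance}, the restriction of $\nu\cdot\psi$ to $S_xM$ has no critical point there. Repeated integration by parts on $S_xM$ shows that this term and all its derivatives are $O(\eps^N)$ for every $N$.
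\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:average}]
Write $F=F_{\eps,t}$. The function $L-|y|^2/2$ is $\eps^2$ times the element $t\eps\sum a_j\cos\tau_j$ of $\Cl$. Hence $L$ and its derivatives of order at most two come from $\Cl$, and so do $\rho^F$, $F^{-2}$ and $Q^i$. Since $\rho^F=1+O(\eps)$ on $SM$, Claim \ref{claim:phase} gives the statement about the volume.

Each term of \eqref{eq:ricci} contains at most two derivatives of $Q$ in total. So $f=\eps^2F^{-2}\rho^F\Ric^F$ also comes from $\Cl$. By Claim \ref{claim:phase}, it suffices to show that, on $SM$,
\begin{equation}\label{eq:mean}
 \overline{F^{-2}\rho^F\Ric^F}=\Ric^g-\frac{t^2}{8}\sum_ja_j^2|\zeta_j|^4\dot\psi_j^2+O(\eps).
\end{equation}
We compute in an orthonormal frame. In the following, $\sum$ is the sum over the waves, whose index is omitted. We have
\[
 g^F_{ik}=\delta_{ik}-t\eps\sum a\,\zeta_i\zeta_k\cos\tau+O(\eps^2),
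\]
and therefore, on $SM$,
\begin{equation}\label{eq:density}
 F^{-2}\rho^F=1-t\eps\sum a|\zeta|^2\cos\tau+O(\eps^2).
\end{equation}
From \eqref{eq:spray} we get $Q^i_{\,;i}=O(1)$ and
\begin{align*}
 Q^i&=-\frac{t\eps}{2}\sum a\dot\psi\,\zeta_i\cos\tau+O(\eps^2),\\
 Q^i_{\,\cdot k}&=\frac t2\sum a\dot\psi\,\zeta_i\zeta_k\sin\tau+O(\eps),\\
 Q^i_{\,\cdot k\cdot i}&=\frac{t}{2\eps}\sum a\dot\psi\,|\zeta|^2\zeta_k\cos\tau+O(1),\\
 y^kQ^i_{\,;k\cdot i}&=\frac{t}{2\eps}\sum a\dot\psi^2|\zeta|^2\cos\tau+O(1).
\end{align*}
Set $W=t^2\sum a^2|\zeta|^4\dot\psi^2$ and $\ell=2Q^i_{\,;i}-y^kQ^i_{\,;k\cdot i}$. The mean commutes with derivatives and $\overline{Q^i}=O(\eps^2)$, so $\overline\ell=O(\eps^2)$. In the products of the leading terms above, those involving two different waves have mean zero. We obtain
\begin{align*}
 \overline{(F^{-2}\rho^F-1)\,\ell}&=\tfrac14W+O(\eps),\\
 \overline{2Q^kQ^i_{\,\cdot k\cdot i}}&=-\tfrac14W+O(\eps),\\
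 \overline{-Q^i_{\,\cdot k}Q^k_{\,\cdot i}}&=-\tfrac18W+O(\eps).
\end{align*}
The two quadratic terms and $\Ric^g$ are bounded, so multiplying them by \eqref{eq:density} changes them by $O(\eps)$. Adding up gives \eqref{eq:mean}.
\end{proof}

\subsection{Behavior under conformal change}

\begin{lem}\label{lem:conformal}
Let $u\in C^\infty(M)$ and $\varphi=e^{(n-2)u/2}$. As $\eps\to0$, we have in $C^6\left(M\times[-1,1]\right)$
\[
 \mathcal R^{e^uF_{\eps,t}}\longrightarrow\mathcal R^{e^u|\cdot|}-t^2P(\varphi,d\varphi)\,dv_g .
\]
\end{lem}

\begin{proof}
The metric $e^uF_{\eps,t}$ is obtained by the same construction from $\tilde g=e^{2u}g$ and the waves $(e^{2u}a_j,\psi_j)$. These still satisfy \eqref{eq:nonresonance}, which is all that the proof of Lemma \ref{lem:average} requires. Let $y\in S_xM$. At the $\tilde g$-unit vector $e^{-u}y$, the amplitude is $a_j(y)$, and the $\tilde g$-norm of the fiberwise differential of $\psi_j$ is $|\zeta_j(y)|$. By \eqref{eq:conformal_spray}, the derivative of $\psi_j$ along the geodesic flow of $\tilde g$ at this vector is $e^{-u}\bigl(\dot\psi_j+du(\zeta_j)\bigr)(y)$. As $dv_{\tilde g}=e^{nu}dv_g$, the term subtracted in Lemma \ref{lem:average} is
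\[
 \frac{nt^2}{8}\,e^{(n-2)u}\sum_j\left\langle a_j^2|\zeta_j|^4\bigl(\dot\psi_j+du(\zeta_j)\bigr)^2\right\rangle dv_g .
\]
Since $\varphi\,du=\frac2{n-2}d\varphi$, this is $t^2\sum_jP_{a_j,\psi_j}(\varphi,d\varphi)\,dv_g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:oscillation}]
In a chart, the coefficients $R,T,U,V$ in \eqref{eq:RTUV} are linear combinations, with fixed smooth coefficients, of the densities of $\mathcal R^{e^uF}$ for finitely many $u$. Indeed, it suffices to take functions that are locally equal to $0$, $\pm x^i$, $x^i+x^j$ and $x^ix^j$. By Lemma \ref{lem:conformal}, the coefficients of $F_{\eps,t}$ converge in $C^6$. So $A$ and $h$ converge in $C^4$, by \eqref{eq:A_and_h}. Integrating the limit in Lemma \ref{lem:conformal} over $M$ identifies the limit of $\Q$, and Lemma \ref{lem:average} gives $w\to1$. This proves (ii).

For fixed $u$, the $t$-derivative at $t=0$ of $\mathcal R^{e^uF_{\eps,t}}$ is the fiber average of a linear differential operator, independent of $\eps$, applied to $\Theta_\eps$. The same holds for $\Omega^{F_{\eps,t}}$. These derivatives are thus finite sums of terms $\eps^k\langle b\,e^{\pm i\psi_j/\eps}\rangle$, with $b$ supported in $\supp a_j$. As in Claim \ref{claim:phase}, they are $O(\eps^N)$ with all their derivatives. This proves (iii).
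\end{proof}

\section{Counterexamples on every manifold}\label{sec:all}

We prove Theorem \ref{thm:A} by making two parts of $M$ force opposite signs on the constant $\lambda$.

\begin{lem}\label{lem:signs}
Let $(A,h,w)$ be a triple with quadratic form $\Q$. Suppose that there are smooth functions $f_1$ and $f_2$ such that:
\begin{itemize}
\item $A$ is positive-definite on $\supp f_1$ and $\Q(f_1)<0$,
\item $A$ is negative-definite on $\supp f_2$ and $\Q(f_2)>0$.
\end{itemize}
Then $(A,h,w)$ is obstructed.
\end{lem}

\begin{rem}
These hypotheses are open in the $C^0$-topology on triples.
\end{rem}

\begin{proof}
Let $\varphi>0$ solve \eqref{eq:yamabe}. Multiplying the equation by $\chi^2\varphi$ and integrating gives
\[
 \Q(\chi\varphi)=\int_M\varphi^2A(d\chi,d\chi)\,dv_g+\lambda\int_M\chi^2w\,\varphi^{p+1}dv_g .
\]
With $\chi=f_1/\varphi$ we get $\lambda<0$, and with $\chi=f_2/\varphi$ we get $\lambda>0$.
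\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take two disjoint closed coordinate balls $B_1$, $B_2$ and non-zero smooth functions $\chi_i$ supported in $B_i$. For $N$ large, choose smooth positive functions $\kappa,q,f$ on $M$ such that
\[
 (\kappa,q,f)=\left(\tfrac12a_n,\,N,\,1\right)\ \text{on }B_1,\qquad
 (\kappa,q,f)=\left(2a_n,\,1,\,2+\sin(Nx^1)\right)\ \text{on }B_2 .
\]
The form
\[
 P(s,\xi)=\kappa\left|\xi-s\,\frac{df}{f}\right|^2+q\,s^2
\]
is positive-definite. Consider the triple $\D(g)-\D_P$. Its first component $(a_n-\kappa)g^{-1}$ is positive-definite on $B_1$ and negative-definite on $B_2$. Its quadratic form satisfies
\begin{align*}
 \Q(\chi_1)&=-N\int_M\chi_1^2\,dv_g+O(1),\\
 \Q(\chi_2f)&=\int_M\left(a_n|d(\chi_2f)|^2+(\Scal^g-1)\chi_2^2f^2-2a_nf^2|d\chi_2|^2\right)dv_g\\
 &=\frac{a_nN^2}{2}\int_M\chi_2^2\,|dx^1|^2dv_g+O(N).
\end{align*}
We fix $N$ so that the hypotheses of Lemma \ref{lem:signs} hold. By Proposition \ref{prop:oscillation}, $F_{\eps,1}$ tends to $g$ in $C^2$ and $\D(F_{\eps,1})$ tends to $\D(g)-\D_P$. So for $\eps$ small the same hypotheses hold for $\D(F_{\eps,1})$, and by Proposition \ref{prop:equation} they hold for the data of all the metrics $C^\infty$-close to $F_{\eps,1}$.
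\end{proof}

\section{Metrics close to a Riemannian one}\label{sec:sphere}

We first give an obstruction on the sphere, with a quantitative form of stability. We then prove the two parts of Theorem \ref{thm:B}.

\subsection{A stable Kazdan--Warner obstruction}

Let $g$ be the round metric of the unit sphere $\Sph^n\subset\R^{n+1}$. Let $z$ be the last coordinate, $X=\nabla z$ and $\sigma=1-z^2$. Then
\[
 |X|^2=\sigma,\qquad\nabla X=-z\,\mathrm{Id},\qquad\Delta z=-nz,\qquad\Delta\sigma=2nz^2-2\sigma .
\]
The function $\sqrt\sigma$ is comparable to the distance to the two poles $z=\pm1$. We set $c=n(n-2)/4$ and, for $0\leq\eta\leq\frac1{20n}$,
\[
 \beta=\left(n+\tfrac14\right)\eta,\qquad\Mod_\eta=\left(g^{-1},\;c+\beta z,\;1+12\eta z\right).
\]
Note that $\beta\leq\frac1{16}$ and $12\eta\leq\frac15$.

\begin{prop}\label{prop:obstruction}
There exists $\delta>0$, depending only on $n$, such that for $0<\eta\leq\frac{1}{20n}$, every smooth triple satisfying
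\[
 \left\|(A,h,w)-\Mod_\eta\right\|_{C^2}<\delta\eta
\]
is obstructed.
\end{prop}

In the proof, $C$ denotes constants that depend only on $n$, and $\delta$ is small. Our multiplier degenerates at the poles, so we start by normalizing the triple there.

\begin{claim}\label{claim:normalization}
We may assume that $\left\|(A,h,w)-\Mod_\eta\right\|_{C^2}\leq C\delta\eta$ and that $\nabla A$ and $dw$ vanish at both poles.
\end{claim}

\begin{proof}
Two linear operations on triples preserve the solvability of \eqref{eq:yamabe}. The first is the pull-back of $A\,dv_g$, $h\,dv_g$ and $w\,dv_g$ by a diffeomorphism. The second is the substitution $\varphi\mapsto v\varphi$, with $v>0$, which replaces the triple by
\begin{equation}\label{eq:substitution}
 \left(v^2A,\;hv^2-v\diver(A\,dv),\;v^{p+1}w\right).
\end{equation}
Define a Riemannian metric $\gamma$ and a function $K$ by
\begin{equation}\label{eq:gamma_K}
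 \gamma^{-1}=(\det A)^{-\frac1{n-2}}A,\qquad K=(\det A)^{-\frac1{n-2}}w .
\end{equation}
Then $A\,dv_g=\gamma^{-1}dv_\gamma$ and $w\,dv_g=K\,dv_\gamma$. So the first operation pulls back $\gamma$ and $K$, and the second leaves $K$ unchanged.

We have $\|K-1-12\eta z\|_{C^1}\leq C\delta\eta$. Hence a maximum point and a minimum point of $K$ lie within distance $C\delta$ of the north and south poles respectively. The conformal group is transitive on pairs of distinct points, so it has an element, at distance at most $C\delta$ from the identity, that sends the poles to these two points. We pull back by this map and then make the substitution that restores $\Mod_0$, which exists by the conformal covariance of $-\Delta+c$. The resulting linear map on triples fixes $\Mod_0$ and is uniformly bounded on $C^2$. It moves the fixed smooth triple $(\Mod_\eta-\Mod_0)/\eta$ by at most $C\delta$. Therefore the new triple is within $C\delta\eta$ of $\Mod_\eta$, and now $dK=0$ at the poles.

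In $g$-normal coordinates centered at a pole, let $\Gamma$ be the Christoffel symbols of $\gamma$ at the origin. Then $|\Gamma|\leq C\delta\eta$. At each pole we pull back by $x\mapsto x-\frac12\chi(x)\Gamma(x,x)$, where $\chi$ is a fixed cut-off function equal to $1$ near the origin. This changes the triple by at most $C\delta\eta$ in $C^2$. It fixes the poles and makes the first derivatives of $\gamma$ vanish there. As $dK$ still vanishes at the poles, so do $\nabla A$ and $dw$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
By Claim \ref{claim:normalization}, both $|\nabla A|$ and $|d(w-12\eta z)|$ are at most $C\delta\eta\sqrt\sigma$. Hence
\begin{equation}\label{eq:errors}
 |\nabla_XA|\leq C\delta\eta\,\sigma,\qquad |Xw-12\eta\sigma|\leq C\delta\eta\,\sigma .
\end{equation}
Suppose that $\varphi>0$ solves \eqref{eq:yamabe}. Since $h>0$, integrating the equation shows that $\lambda>0$. We multiply the equation by
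\[
 D\varphi=X\varphi+f\varphi,\qquad\text{where}\quad f=-\frac{n-2}{2}\,z+\eta\sigma,
\]
and integrate with respect to $dv_g$. We have $d(X\varphi)=\nabla_Xd\varphi-z\,d\varphi$, $\diver X=-nz$ and $\frac{n}{p+1}=\frac{n-2}{2}$. Integration by parts gives
\begin{align}
 \int A(d\varphi,dD\varphi)&=\int\left(\eta\sigma A-\tfrac12\nabla_XA\right)(d\varphi,d\varphi)+\varphi A(d\varphi,df),\label{eq:I1}\\
 \int h\,\varphi\,D\varphi&=\int\left((z+\eta\sigma)h-\tfrac12Xh\right)\varphi^2,\label{eq:I2}\\
 \int w\,\varphi^pD\varphi&=\int\left(\eta\sigma w-\frac{Xw}{p+1}\right)\varphi^{p+1}.\label{eq:I3}
\end{align}
Let $I$ be the sum of \eqref{eq:I1} and \eqref{eq:I2}. The equation says that $I$ is $\lambda$ times \eqref{eq:I3}. As $p+1\leq6$ and $w\leq\frac32$, the coefficient of $\varphi^{p+1}$ in \eqref{eq:I3} is at most $\eta\sigma\left(\frac32-2+C\delta\right)$. Therefore $I\leq0$.

We now bound $I$ from below. If $A$ and $h$ are replaced by $g^{-1}$ and $c+\beta z$, the sum of the right-hand sides of \eqref{eq:I1} and \eqref{eq:I2} becomes $\int\eta\sigma|d\varphi|^2+G\varphi^2$, where
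\[
 G=-\tfrac12\Delta f+(z+\eta\sigma)(c+\beta z)-\tfrac12\beta\sigma .
\]
Since $-\frac12\Delta f=-cz-n\eta z^2+\eta\sigma$, we find
\[
 G=\eta\left(\frac14z^2+\left(\frac{(n-2)^2}{4}-\frac18\right)\sigma+\beta\sigma z\right)\geq\eta\left(\frac18-\beta\right)\geq\frac{\eta}{16}.
\]
By \eqref{eq:errors} and the bound $|df|\leq C\sqrt\sigma$, the error made in this replacement is at most $C\delta\eta\int\left(\sigma|d\varphi|^2+\varphi^2\right)$. So
\[
 I\geq\eta\left(\frac1{16}-C\delta\right)\int\left(\sigma|d\varphi|^2+\varphi^2\right)>0
\]
for $\delta$ small, which is a contradiction.
\end{proof}

\subsection{On the sphere}

\begin{proof}[Proof of Theorem \ref{thm:B} (i)]
The statement is invariant under diffeomorphisms and under multiplication by a fixed conformal factor, so we assume that $g$ is round. Then $\D(g)=(a_ng^{-1},a_nc,1)$. Let $v=(1+12\eta z)^{\frac1{p+1}}$ and, for a constant $B$ to be chosen, set
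\[
 \Q_\eta(\varphi)=a_n(1-B\eta)\int_{\Sph^n}\left(\left|d\left(\frac\varphi v\right)\right|^2+(c+\beta z)\left(\frac\varphi v\right)^2\right)dv_g .
\]
Let $\D_\eta$ be the triple with quadratic form $\Q_\eta$ and with $w=1$. The substitution \eqref{eq:substitution}, followed by the division of the quadratic form by $a_n(1-B\eta)$, transforms $\D_\eta$ into $\Mod_\eta$. These operations preserve solvability and are uniformly bounded on $C^2$ for small $\eta$. By Proposition \ref{prop:obstruction}, there is thus $\delta'>0$ such that, for small $\eta>0$,
\begin{equation}\label{eq:target}
 \text{every triple at $C^2$-distance less than $\delta'\eta$ from $\D_\eta$ is obstructed.}
\end{equation}

The integrand of $\Q_\eta$, including the factor in front, is a quadratic form in $(s,\xi)=(\varphi,d\varphi)$ that depends smoothly on $\eta$. Let $-P$ be its derivative at $\eta=0$. Then
\[
 P(s,\xi)=a_nB\left(|\xi|^2+cs^2\right)+P'(s,\xi),
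\]
where $P'$ does not depend on $B$. We fix $B$ so large that $P$ is positive-definite. By construction,
\[
 \D_\eta=\D(g)-\eta\,\D_P+O(\eta^2)\quad\text{in }C^2 .
\]

Let $F_{\eps,t}$ be given by Proposition \ref{prop:oscillation} for this $P$. Fix an integer $k\geq1$ and take $t=\eps^k$ and $\eta=t^2$. By (i) of that proposition, $\|t\Theta_\eps\|_{C^k}=O(\eps^3)$, so $F_{\eps,t}$ tends to $g$ in $C^k$. By (ii), the second derivative of the data with respect to the parameter $t$ tends to $-2\D_P$ in $C^2(M)$, uniformly on $[-1,1]$. By (iii), the first derivative at $0$ is $O(\eps^{k+1})$. As $F_{\eps,0}=g$, Taylor's formula gives
\[
 \D(F_{\eps,t})=\D(g)+t\,O(\eps^{k+1})-t^2\D_P+o(t^2)=\D_\eta+o(\eta)\quad\text{in }C^2 .
\]
So for $\eps$ small, \eqref{eq:target} applies to the data of $F_{\eps,t}$, and to the data of all the metrics sufficiently $C^\infty$-close to it. Since $k$ is arbitrary, the proof is complete.
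\end{proof}

\subsection{On the other manifolds}

Let $S_n$ be the best constant in the Sobolev inequality $S_n\|\varphi\|_{p+1}^2\leq\|d\varphi\|_2^2$ on $\R^n$. We recall two classical results.

\begin{thm*}[Aubin \cite{Aub}]
Let $(M,\gamma)$ be a closed connected Riemannian manifold, and let $b$ and $K>0$ be smooth functions. Suppose that some smooth $\varphi_0>0$ satisfies
\begin{equation}\label{eq:aubin}
 \int_M\left(|d\varphi_0|_\gamma^2+b\varphi_0^2\right)dv_\gamma<S_n\left(\frac{1}{\max K}\int_MK\varphi_0^{p+1}dv_\gamma\right)^{\frac2{p+1}}.
\end{equation}
Then $-\Delta_\gamma\varphi+b\varphi=\lambda K\varphi^p$ has a smooth positive solution for some $\lambda\in\R$.
\end{thm*}

\begin{thm*}[Aubin \cite{Aub}, Schoen \cite{Sch}; see \cite{LP}]
If the closed connected manifold $(M,g)$ is not conformally diffeomorphic to the round sphere, then \eqref{eq:aubin} holds for some smooth $\varphi_0>0$, with $\gamma=g$, $b=\Scal^g/a_n$ and $K=1$.
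\end{thm*}

\begin{proof}[Proof of Theorem \ref{thm:B} (ii)]
Let $F$ be close to $g$, with data $(A,h,w)$. Then $A$ is positive-definite. We divide $A$ and $h$ by $a_n$, define $\gamma$ and $K$ by \eqref{eq:gamma_K}, and define $b$ by $b\,dv_\gamma=h\,dv_g$. Up to a rescaling of $\lambda$, equation \eqref{eq:yamabe} becomes
\[
 -\Delta_\gamma\varphi+b\varphi=\lambda K\varphi^p .
\]
By Proposition \ref{prop:equation}, $(\gamma,b,K)$ tends to $(g,\Scal^g/a_n,1)$ when $F$ tends to $g$ in the $C^\infty$-topology. So the strict inequality \eqref{eq:aubin} persists for the function $\varphi_0$ given by the second theorem, and the first theorem provides a solution.
\end{proof}

\end{document}
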